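\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}


\newtheorem{theorem}{Theorem}[section]

\newcommand{\z}{{\mathbb Z}}
\newcommand{\re}{{\mathbb R}}
\newcommand{\black}{{\blacksquare}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}

\begin{document}

\title{\bf An elementary proof of the union theorem for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin showed that if countably many closed invariant sets cover a compact metric
$\z$-system, then the mean dimension of the system is the supremum of their mean
dimensions. We give a short proof that uses only open covers, partitions of unity
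and compactness.
\\
{\bf Math. Subj. Class.:} 37B05 (54F45)
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of

\begin{theorem}[Levin \cite{levin-union}]
\label{theorem-union}
Suppose that $\z$ acts continuously on a compact metric space $X$ and that
$X_1,X_2,\dots$ are closed invariant sets whose union is $X$. Then
$\mdim X=\sup_i \mdim X_i$.
\end{theorem}

Levin's argument, the only earlier one known to us, multiplies a power of the system
by a minimal system and maps the product to a cubical shift so that, together with the
projection to the minimal system, the map is finite-to-one over each $X_i$. The
construction uses Kolmogorov--Ostrand covers, Lindenstrauss level functions, Baire
category and the equality $\mdim X\times_\z\re=\mdim X$ for Borel's construction from
\cite{levin-finite}. None of these is needed here. We work with covers of $X$ itself
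and rely on one fact of general topology, for which we fix some notation.

By a {\bf cover} we always mean a finite open cover. For a cover $\cA$ of $X$ and
$x\in X$ put
$$\ord(\cA,x)=|\{A\in\cA : x\in A\}|-1.$$
For a closed set $Y\subset X$ let $D(\cA,Y)$ be the least $n\geq 0$ for which $Y$ has
a cover by relatively open sets that refines $\cA$ and has no point in more than
$n+1$ of its elements. The join $\cA_1\vee\dots\vee\cA_k$ consists of the sets
$A_1\cap\dots\cap A_k$ with $A_j\in\cA_j$.

\begin{theorem}
\label{theorem-refinement}
Let $\cA_1,\dots,\cA_k$ be covers of a compact metric space $X$ and let $Y\subset X$
be closed. Then there are a cover $\cB$ of $X$ refining every $\cA_j$ and an open set
$G\supset Y$ such that
\begin{itemize}
\item[\rm (a)] $\ord(\cB,x)\leq \ord(\cA_1,x)+\dots+\ord(\cA_k,x)$ for every $x\in X$;
\item[\rm (b)] $\ord(\cB,x)\leq D(\cA_1\vee\dots\vee\cA_k,Y)$ for every $x\in G$.
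\end{itemize}
\end{theorem}

Each of the two properties is known separately. Property (b) comes from the usual
extension of a cover from a closed subset. Property (a) is a lemma of Meyerovitch
\cite[Section 2]{meyerovitch}, who treats the order of a cover as a function of the
point; it sharpens the subadditivity of $D$ proved by Lindenstrauss and Weiss
\cite{lindenstrauss-weiss}. Pointwise dimension counts also occur in Tsukamoto's work
\cite{tsukamoto}. What we need is a single cover with both properties, and we obtain
it from the familiar formula for the stars of a barycentric subdivision.

As in the classical proof of the countable sum theorem for covering dimension
\cite{engelking}, we then improve a cover near $X_1,X_2,\dots$ in turn. In the
dynamical setting each step requires a longer time interval. Property (b) makes the
improvement near $X_i$, and property (a) carries the earlier improvements over to the
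longer interval.

Section 2 deduces Theorem \ref{theorem-union} from Theorem \ref{theorem-refinement},
which is proved in Section 3.

\section{Proof of Theorem \ref{theorem-union}}

As in \cite{levin-union}, the action is written $x\mapsto x+z$. For a cover $\cA$ of
$X$ put
$$\cA^n=\cA\vee(\cA-1)\vee\dots\vee(\cA-(n-1)).$$
The mean dimension \cite{lindenstrauss-weiss} of a closed invariant set $Y\subset X$ is
$$\mdim Y=\sup_{\cA}\ \lim_{n\to\infty}\frac{D(\cA^n,Y)}{n},$$
where the limit exists by subadditivity. We may let $\cA$ range over the covers of $X$,
because every cover of $Y$ is the trace of one. In particular, $\mdim Y\leq\mdim X$.

\medskip\noindent
{\bf Proof of Theorem \ref{theorem-union}.} Fix a real number $d>0$ with
$\mdim X_i<d$ for all $i$, and a cover $\cU$ of $X$. It is enough to show that
$D(\cU^n,X)\leq dn$ for arbitrarily large $n$.

We construct positive integers $n_i$ and covers $\cB_i$ of $X$ such that $\cB_i$
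refines $\cU^{n_i}$, starting from $n_0=1$ and $\cB_0=\cU$. Let $i\geq 1$. Since
$\mdim X_i<d$, there is a multiple $n_i=k_in_{i-1}$ of $n_{i-1}$, with $k_i\geq 2$,
such that
$$D\bigl((\cB_{i-1})^{n_i},X_i\bigr)\leq dn_i.$$
Apply Theorem \ref{theorem-refinement} to $Y=X_i$ and the covers
$\cB_{i-1}-jn_{i-1}$, $0\leq j<k_i$. Their join refines $\cU^{n_i}$ and is refined by
$(\cB_{i-1})^{n_i}$. So we get a cover $\cB_i$ refining $\cU^{n_i}$ and an open set
$G_i\supset X_i$ with
\begin{align}
\ord(\cB_i,x)&\leq\sum_{j=0}^{k_i-1}\ord(\cB_{i-1},x+jn_{i-1})
   &&\text{for } x\in X, \label{sum}\\
\ord(\cB_i,x)&\leq dn_i &&\text{for } x\in G_i. \label{near}
\end{align}

The set
$$V_i=\{x\in X : x-z\in G_i \text{ for all integers } 0\leq z<n_i\}$$
is open, and it contains $X_i$ because $X_i$ is invariant. By compactness,
$X=V_1\cup\dots\cup V_m$ for all large $m$. We claim that for such $m$ we have
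$\ord(\cB_m,x)\leq dn_m$ at every $x\in X$.

Suppose that $\ord(\cB_m,x_m)>dn_m$ for some point $x_m$. Whenever the left side of
\eqref{sum} exceeds $dn_i$, one of the $k_i$ terms on the right exceeds $dn_{i-1}$.
Hence we can choose $x_{m-1},\dots,x_0$ one after another so that
$$\ord(\cB_i,x_i)>dn_i \quad\text{and}\quad
x_{i-1}=x_i+z_i \ \text{ with } \ 0\leq z_i\leq n_i-n_{i-1}$$
for $1\leq i\leq m$. The point $x_0$ lies in some $V_i$ with $1\leq i\leq m$. Since
$x_i=x_0-(z_1+\dots+z_i)$ and $0\leq z_1+\dots+z_i\leq n_i-1$, it follows that
$x_i\in G_i$. This contradicts \eqref{near} and proves the claim.

Thus $D(\cU^{n_m},X)\leq dn_m$ for all large $m$, and $n_m\geq 2^m$. $\black$

\section{Proof of Theorem \ref{theorem-refinement}}

We construct a family of functions that take few distinct values at each point, and
then cover $X$ according to how these values are ordered. The maximum of an empty
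family of functions is understood to be $0$.

\medskip\noindent
{\bf Proof of Theorem \ref{theorem-refinement}.} Put $\cA=\cA_1\vee\dots\vee\cA_k$ and
$n=D(\cA,Y)$, and let $\cO$ be a cover of $Y$ as in the definition of $D(\cA,Y)$. For
each $O\in\cO$ choose $A_O\in\cA$ containing $O$. The set
$A_O\setminus(Y\setminus O)$ is open in $X$ and meets $Y$ exactly in $O$. These sets,
together with the sets $A\setminus Y$ for $A\in\cA$, form a cover $\cW$ of $X$ that
refines $\cA$ and has no point of $Y$ in more than $n+1$ of its elements.

Take a partition of unity $\{\phi_W : W\in\cW\}$ in which the closed support of
$\phi_W$ lies in $W$. Let $G$ be the set of points that belong to the supports of at
most $n+1$ of these functions. Then $G$ is open and contains $Y$.

Let $\cC=\cA_1\cup\dots\cup\cA_k$ and define continuous functions
$$h=\max_{W\in\cW}\phi_W, \qquad
f_A=\max\{\phi_W : W\in\cW,\ W\subset A\}\quad (A\in\cC).$$
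Then $h>0$, $0\leq f_A\leq h$, and $f_A$ vanishes outside $A$. Since $\cW$ refines
each $\cA_j$,
\begin{equation}
\label{top}
\text{for every $x$ and $j$ there is $A\in\cA_j$ with } f_A(x)=h(x).
\end{equation}

Denote by $R(x)$ the set of the positive numbers among $f_A(x)$, $A\in\cC$. We count
its elements in two ways. At most $\ord(\cA_j,x)+1$ of the functions $f_A$ with
$A\in\cA_j$ are positive at $x$, and by \eqref{top} one of them takes the value
$h(x)$. So $\cA_j$ contributes at most $\ord(\cA_j,x)$ numbers to
$R(x)\setminus\{h(x)\}$. On the other hand, every number in $R(x)$ is one of the
positive values $\phi_W(x)$. Therefore
\begin{equation}
\label{count}
|R(x)|-1\leq\sum_{j=1}^k\ord(\cA_j,x)\ \text{ for } x\in X,
\qquad |R(x)|-1\leq n\ \text{ for } x\in G.
\end{equation}

For every non-empty $\cS\subset\cC$ consider the open set
$$B_\cS=\Bigl\{x\in X : \min_{A\in\cS}f_A(x)>\max_{A\in\cC\setminus\cS}f_A(x)\Bigr\},$$
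and let $\cB$ consist of the non-empty sets $B_\cS$. A point $x$ lies in $B_\cS$ if and
only if $\cS=\{A\in\cC : f_A(x)\geq r\}$ for some $r\in R(x)$. Hence $x$ lies in at
least one and at most $|R(x)|$ elements of $\cB$. So $\cB$ is a cover of $X$, and
\eqref{count} gives (a) and (b).

It remains to see that $\cB$ refines each $\cA_j$. Given $B_\cS\in\cB$, pick
$x\in B_\cS$ and take $A\in\cA_j$ as in \eqref{top}. No function of the family is
larger than $f_A$ at $x$, so $A\in\cS$. Then $f_A$ is positive on all of $B_\cS$, and
hence $B_\cS\subset A$. $\black$

\end{document}
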